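# Limits on Fast Computation of Zigzag and Rips Persistence

Claude

*Autonomous unpublished manuscript*

## Abstract

Standard and zigzag persistence are often computed in nearly linear time in practice, but no such guarantee is known outside a few special cases. We show that several classes of filtrations used in applications already contain the general problem. Any zigzag filtration of length $m$ can be converted, in almost linear time, to a point cloud of only $m^{1/2+o(1)}$ points whose degree-1 Rips barcode determines the original barcode. It can also be converted to a zigzag filtration of a closed surface of size $O(m)$, and to a three-dimensional image with $O(m^{3/2})$ voxels.

We then prove lower bounds, assuming that satisfiability of branching programs admits no exponential speedup over exhaustive search. Standard persistence needs $m^{2-o(1)}$ time, and so does zigzag persistence on surfaces. The degree-$p$ Rips barcode of $N$ points needs $N^{p+3-o(1)}$ time for every $p\ge1$, which exceeds the size of the complex by a factor of almost $N$. The barcode of an image with $m$ voxels needs $m^{4/3-o(1)}$ time.

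## 1 Introduction

The cost of computing barcodes has been a concern of topological data analysis since the first persistence algorithm [16]. Zigzag persistence [8], in which simplices may also be deleted, long appeared more expensive than the standard version. Dey and Hou [13] removed this difference by converting a zigzag filtration to a non-zigzag one of the same length. The two problems therefore have the same worst-case complexity, and the question is what that complexity is.

For a filtration of length $m$, the barcode can be computed in $m^{\omega+o(1)}$ time [22], where $\omega$ is the matrix multiplication exponent. Recent preprints give $\omega\le 9/4$ [3, 25]. Implementations such as Ripser [5] usually run far below this bound. One may thus hope for a nearly linear algorithm, at least for Rips filtrations, images or surfaces.

We address this hope in two ways. First, we convert arbitrary zigzag filtrations to each of these three classes (Theorem 16). This result is unconditional. For Rips filtrations, the number of points is about the *square root* of the input length. Consequently, an $O(N^{4-\varepsilon})$ algorithm for the degree-1 Rips barcode of $N$ points would give subquadratic algorithms for all standard and zigzag barcodes and for the rank of sparse matrices.

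Second, we show that each running time in the following table, for any $\varepsilon>0$, would give an exponential speedup for satisfiability of branching programs (Theorem 18).

| Input | Parameters | Running time excluded |
|---|---|---|
| Non-zigzag filtration of a 2-complex | length $m$ | $m^{2-\varepsilon}$ |
| Zigzag filtration of a closed surface | length $m$ | $m^{2-\varepsilon}$ |
| Zigzag filtration of 2-complexes | complex size $n$, length $m=n^\gamma$ | $mn^{1-\varepsilon}$ |
| Rips filtration, degree $p\ge1$ | $N$ points | $N^{p+3-\varepsilon}$ |
| Three-dimensional image | $m$ voxels | $m^{4/3-\varepsilon}$ |

If there is no such speedup, the exponent of persistence lies between $2$ and $\omega$. The second row also separates zigzag from standard persistence, because non-zigzag filtrations of surfaces admit nearly linear algorithms [15].

All our conversions pass through the ranks of the leading submatrices of a sparse matrix. To reach a Rips filtration, we route the matrix through a network in which each step changes one bit of an address, and we turn the network into a 2-complex. We then *fold* this complex by identifying most of its vertices. The structure of the addresses lets us do so without merging edges or creating triangles. To obtain the lower bounds, we express $2^\nu$ assignments of a branching program by the leading minors of a matrix with about $2^{\nu/2}$ nonzero entries. The conversions are detailed in Section 3 and the lower bounds in Section 4.

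### 1.1 Related works

Carlsson et al. [9] compute zigzag barcodes in $O(mn^2)$ time, where $n$ bounds the size of the complexes. Milosavljević et al. [22] obtain matrix multiplication time, and Dey and Hou [12] obtain nearly linear time on graphs. Morozov [23] and Giunti and Wright [18] construct worst-case inputs for matrix reduction. Those examples concern a particular algorithm.

Edelsbrunner and Parsa [17] show that computing Betti numbers of 2-complexes is as hard as computing the rank of a sparse matrix. Kolbe and Mayr [19] extend this reduction to approximate Rips and Čech barcodes. Sparse rank takes nearly quadratic time by Wiedemann's method [30], and these works give quadratic barriers if that time is assumed optimal. Under the same assumption, we raise the barrier for Rips barcodes from quadratic to quartic in the number of points, also for additive approximation (Corollary 13). Theorem 18 makes no assumption about linear algebra.

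Abboud et al. [1] introduce branching programs as a basis for lower bounds that is safer than the Strong Exponential Time Hypothesis. The distinction matters here, because refutations of that hypothesis have been announced [26] (see also [10]). They concern CNF formulas of bounded width. We know of no extension to the programs used in this paper.

Several of our tools have earlier sources. Newman [24] identifies vertices of a simplicial complex while preserving its top boundary matrix. Our folding must also preserve flagness, for which we use the constructions of Behrend [6] and of Ruzsa and Szemerédi [27]. The sum-of-squares argument in Section 4.1 is an explicit version, for cycles, of a tensor degeneration of Vrana and Christandl [29], which extends one of Strassen. Querying a layered graph once for each source is a standard pattern in fine-grained complexity [2, 21]. So is reading path counts from a matrix inverse [28].

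## 2 Preliminaries

Homology and matrices are over $\mathbb Z_2$. Algorithms run on a word RAM and may be randomized with bounded error. Our conversions in Section 3 are deterministic, and their running times omit logarithmic factors.

**Filtrations and barcodes.** A *zigzag filtration* $\mathcal F$ is a sequence of complexes $K_0\leftrightarrow\cdots\leftrightarrow K_m$ in which each arrow is an inclusion in either direction. It is *simplex-wise* if each step adds or deletes one simplex. It is *up-down* if all additions precede all deletions, and *non-zigzag* if there are no deletions.

The degree-$p$ homology of $\mathcal F$ decomposes into interval modules [8], whose intervals form the barcode $\mathsf{Pers}_p(\mathcal F)$. We use two consequences of this decomposition.

- If only additions occur between $X$ and $Y$, the number of intervals containing both is the rank of $H_p(X)\to H_p(Y)$.
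- If $\mathcal F$ grows from $X$ to $Z$ and then shrinks to $Y$, that number is the dimension of the intersection of the images of $H_p(X)$ and $H_p(Y)$ in $H_p(Z)$.

Refining a filtration to a simplex-wise one does not change these numbers.

**Rips filtrations and images.** The *flag complex* of a graph has the cliques as its simplices. The *Rips complex* of a finite metric space at scale $t$ is the flag complex of the pairs at distance at most $t$. A *three-dimensional image* assigns a value to each lattice point, or *voxel*, of a box. Its complex at threshold $t$ consists of the lattice cubes, of all dimensions, whose vertices all have value at most $t$.

**Pivots.** For a matrix $M$ with $a$ rows and $b$ columns, let $\rho_M(i,j)$ be the rank of the submatrix in the first $i$ rows and first $j$ columns. There is a unique set $\Pi(M)$ of positions, the *pivots*, such that $\rho_M(i,j)$ is the number of pivots in that submatrix for all $i,j$ [14].

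We also need families of matrices. A *literal matrix* in Boolean variables $u=(u_1,u_2,\dots)$ has entries of the form $0$, $1$, $u_t$ or $1+u_t$. Each assignment $u$ gives an ordinary matrix $M(u)$. We put
$$\rho_M=\sum_u\rho_{M(u)},$$
and let $\Pi(M)$ be the multiset union of the sets $\Pi(M(u))$. An entry other than the constant $0$ is *active*. The *size* $s$ of $M$ is the number of active entries. Rows and columns without active entries carry no pivots, so we assume that there are none.

**Definition 1 (Encoding).** A filtration *encodes $M$ in degree $p$* if it comes with marked complexes $X_0,\dots,X_a$ and $Y_0,\dots,Y_b$ such that:

1. Each of the two sequences occurs in the filtration in increasing or decreasing order of its index, and one sequence precedes the other.
2. For a fixed sign and some functions $\phi,\psi$, the number of degree-$p$ intervals containing both $X_i$ and $Y_j$ is $\pm\rho_M(i,j)+\phi(i)+\psi(j)$.

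**Proposition 2.** *If a filtration encodes $M$ in degree $p$, then $\Pi(M)$ can be read from its degree-$p$ barcode in linear time.*

*Proof.* By symmetry, suppose that the $X_i$ come first. An interval contains $X_i$ and $Y_j$ exactly when it starts no later than $X_i$ and ends no earlier than $Y_j$. The first condition changes its truth value between $i-1$ and $i$ for at most one $i$. The second does so for at most one $j$. If both changes occur, label the interval $(i,j)$.

Let $c(i,j)$ be the count in Definition 1. The number of intervals labeled $(i,j)$ is
$$|c(i,j)-c(i-1,j)-c(i,j-1)+c(i-1,j-1)|.$$
The functions $\phi$ and $\psi$ cancel, leaving the multiplicity of $(i,j)$ in $\Pi(M)$. So the labels are the pivots. ∎

**Branching programs.** A *branching program* on $\nu$ Boolean variables has $W$ states, including a start state and an accepting state, and $L\ge1$ steps. Each step reads one prescribed variable and updates the state by its own transition table. The *size* of the program is $LW$. The program is *satisfiable* if some assignment leads from the start state to the accepting state after the last step.

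**Hypothesis 3.** *There is no $\eta>0$ for which a randomized algorithm decides satisfiability of branching programs with $\nu$ variables and size at most $2^{\eta\nu}$ in $O(2^{(1-\eta)\nu})$ time.*

**Remark 4.** By Barrington's theorem [4], these programs simulate all circuits of fan-in two and depth $o(\nu)$. Hence Hypothesis 3 follows from the randomized form of the hypothesis NC-SETH of [1].

## 3 Conversions of filtrations

### 3.1 Overview

The input is a simplex-wise zigzag filtration $\mathcal F$ of length $m$ and bounded dimension. As in [13], it starts and ends with the empty complex. A non-zigzag filtration is put in this form by appending deletions. The conversion to a Rips filtration has four steps:

1. Convert $\mathcal F$ to a matrix $M$ of size $O(m)$.
2. Route $M$ through a network and build a 2-complex from the network.
3. Fold the 2-complex to a flag complex with few vertices, and define a metric on them.
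4. Read $\Pi(M)$, and then the barcode of $\mathcal F$, from the Rips barcode.

The conversions to surfaces and images replace Steps 2 and 3. Step 1 is known:

**Fact 5** ([11, 13]). *In $O(m)$ time one can construct a matrix $M$ of size $O(m)$ such that the barcode of $\mathcal F$ in all degrees is obtained from $\Pi(M)$ in $O(m)$ time.*

Indeed, Dey and Hou [13] construct the boundary matrix $D$ of a non-zigzag filtration whose barcode converts to that of $\mathcal F$. By the Pairing Uniqueness Lemma [11], its persistence pairs are the pivots of $D$ with the order of the rows reversed.

In Sections 3.2–3.4, $M$ is a literal matrix of size $s$. The variables are needed only for Rips barcodes of degree $p\ge2$.

### 3.2 Conversion to a 2-complex

Let $d=\lceil\log_2 2s\rceil$ and $\Lambda=4d-1$. A *node* consists of a *layer* in $\{0,\dots,\Lambda\}$ and an *address* in $\{0,1\}^d$.

**Proposition 6.** *In $O(s)$ time one can construct a directed graph $G$ on a set of nodes with the following properties.*

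1. *Each arc goes from a layer $\ell$ to layer $\ell+1$. It changes at most one bit of the address, whose position depends only on $\ell$.*
2. *The nodes in layer $0$ correspond to the rows of $M$, and those in layer $\Lambda$ to the columns.*
3. *The paths from layer $0$ to layer $\Lambda$ correspond bijectively to the active entries. The path of an entry $e$ joins its row to its column, and its node $g_e$ in layer $d$ lies on no other such path.*

*Proof.* Round the number of active entries in each row up to a power of two. These numbers sum to at most $2^d$. Allocating consecutive addresses in decreasing order of these numbers gives each row its own subcube of $\{0,1\}^d$. Choose a base address in each subcube, and give the active entries $e$ of the row distinct addresses $x_e$ in it. Do the same for the columns, obtaining addresses $y_e$.

The path of $e$ starts at the base address of its row. In the first $d$ steps, it sets bits $1,\dots,d$ in turn to those of $x_e$.

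Next, extend $x_e\mapsto y_e$ to a permutation of $\{0,1\}^d$. Beneš routing [7] writes this permutation, in $O(2^dd)$ time, as a product of $2d-1$ permutations, each changing only one prescribed bit. These give disjoint paths from the $x_e$ to the $y_e$.

In the last $d$ steps, the path sets the bits in turn to those of the base address of its column. Let $G$ be the union of all these paths.

During the first phase a path stays in the subcube of its row, so each node in layers $1,\dots,d$ has one predecessor. Each node in layers $d,\dots,\Lambda-1$ has one successor, by disjointness in the second phase and by the column subcubes in the third. A path through all layers is therefore determined by its node $g_e=(d,x_e)$. ∎

We now build a simplicial complex $K$. For each node $v$ outside layer $0$, take a *loop* $\lambda_v$, which is a cycle of three edges. The loops are disjoint.

A *patch* on one, two or three loops is a triangulated sphere with that many holes, glued to the loops along its boundary. We use three fixed triangulations in which every simplex spanned by boundary vertices lies in the boundary. Adding collars achieves this, and it ensures that $K$ is simplicial. The patches are as follows.

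- Each node $v$ outside layer $\Lambda$ has a patch on $\lambda_v$ and the loops of its one or two successors. If $v$ is a row, $\lambda_v$ is omitted.
- For each non-constant entry $e$, the node $g_e$ has a second patch, its *cap*, on $\lambda_{g_e}$ alone.

The complex $K$ has $O(sd)$ simplices.

An assignment $u$ selects a subcomplex $K^u$. For each non-constant entry $e$, we delete the interior of the cap if $e$ evaluates to $1$. Otherwise we delete the interior of the first patch of $g_e$, and we call $g_e$ *blocked*.

Let $Y_j$ be the union of the loops of columns $j+1,\dots,b$. Let $X_i$ be $K$ without the interiors of the patches of rows $i+1,\dots,a$. This gives a filtration
$$Y_b\subseteq\cdots\subseteq Y_0\subseteq X_0\subseteq\cdots\subseteq X_a=K.\tag{1}$$

**Proposition 7.** *For each $u$, the kernel of $H_1(Y_j)\to H_1(X_i\cap K^u)$ has dimension $\rho_{M(u)}(i,b)-\rho_{M(u)}(i,j)$. In particular, if $M$ has no variables, then (1) encodes $M$ in degree $1$.*

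*Proof.* Since $Y_j$ is a graph, the kernel consists of the boundaries in $X_i\cap K^u$ that are supported on $Y_j$. Each interior edge of a patch lies in exactly two triangles. Hence a 2-chain whose boundary is supported on loops is a sum of whole patches.

Define a linear map $\Phi$ from the span of all loops to the span of the column loops. The coefficient of a column $c$ in $\Phi(\lambda_v)$ is the parity of the number of paths from $v$ to $c$ containing no blocked node. Then $\Phi$ fixes the column loops. It annihilates the boundary of every patch of $K^u$ that does not belong to a row. By Proposition 6, it maps the boundary of the patch of row $r$ to row $r$ of $M(u)$. So every boundary supported on $Y_0$ lies in the span of the first $i$ rows.

Conversely, descending induction on the layer shows that $\lambda_v+\Phi(\lambda_v)$ bounds in $X_0\cap K^u$. Thus every vector in the span of the first $i$ rows bounds in $X_i\cap K^u$.

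Such a vector is supported on $Y_j$ exactly when its first $j$ coordinates vanish. This gives the stated dimension. ∎

### 3.3 Folding the complex

We use the following form of the Ruzsa–Szemerédi construction [27].

**Proposition 8.** *For each $g\ge1$, one can construct in $2^{O(g)}$ time three maps $h_0,h_1,h_2$ from $\{0,1\}^g$ to a set of size $2^{g/2+O(\sqrt g)}$ such that:*

1. *Any two of $h_0(z),h_1(z),h_2(z)$ determine $z$.*
2. *If $h_0(z)=h_0(z'')$, $h_1(z)=h_1(z')$ and $h_2(z')=h_2(z'')$, then $z=z'=z''$.*

*Proof.* Behrend [6] constructs a set $E\subseteq\{1,\dots,R\}$ of size $R/2^{O(\sqrt{\log R})}$ with no nontrivial three-term arithmetic progression. The construction takes time polynomial in $R$. Choose $R=2^{g/2+O(\sqrt g)}$ with $R|E|\ge2^g$. Identify the strings $z$ with distinct pairs $(x,y)\in\{1,\dots,R\}\times E$, and put $h_t(z)=x+ty$.

The first property is immediate. The equations in the second property read
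$$x=x'',\qquad x+y=x'+y',\qquad x'+2y'=x''+2y''.$$
They imply $y+y'=2y''$. Hence $y=y'=y''$, and then $x=x'=x''$. ∎

Let $g=\lceil\sqrt d\,\rceil$. Pad each address with zeros and split it into $g$ *groups* $z_1,\dots,z_g$ of $g$ bits. The arcs between two consecutive layers can change only one group.

We attach three pieces of data to each simplex $\sigma$ of $K$.

- Its *owner* is the node $v$ such that $\sigma$ lies in $\lambda_v$ or in the interior of a patch of $v$.
- Its *name*, taken from a set of constant size, distinguishes it among the simplices with the same owner.
- Its *guard* is the condition under which $\sigma\in K^u$. This is either "true" or a condition $u_t=0$ or $u_t=1$.

If $\sigma\subset\tau$, then the owner of $\sigma$ equals the owner of $\tau$ or is one of its successors.

**Definition 9 (Folding map).** Suppose that the owner of $\sigma$ has layer $\ell$ and address $(z_1,\dots,z_g)$. Then $f(\sigma)$ is the record consisting of:

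- the dimension, name and guard of $\sigma$, and the layer $\ell$;
- the values of the at most two groups that arcs entering or leaving layer $\ell$ can change;
- the values $h_{\dim\sigma}(z_1),\dots,h_{\dim\sigma}(z_g)$.

Let $V$ be the set of records that occur. If $M$ has $k'$ variables, then
$$|V|\le O\big((k'+1)d\big)\cdot2^{2g}\cdot2^{g^2/2+O(g^{3/2})}=(k'+1)\,s^{1/2+o(1)}.\tag{2}$$

The barycentric subdivision $\operatorname{sd}K$ has the simplices of $K$ as vertices and the chains of faces as simplices. It is a flag complex, and $f$ maps its vertices to $V$. The two ends of an edge have different dimensions, so they have different images.

**Proposition 10.** *Distinct edges of $\operatorname{sd}K$ have distinct images under $f$. If the images of three edges form a triangle, then the edges themselves form a triangle.*

*Proof.* The owners of the two ends of an edge are equal or joined by an arc. If they are joined by an arc, the group that this arc can change is recorded at both ends. Every other group has a common value at the two ends, and two different maps $h_t$ are applied to that value. By Proposition 8(1), the image of the edge determines both addresses. With the layers and names, it determines both ends.

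Now suppose that the images of three edges form a triangle. Its vertices record three different dimensions, so we call them $w_0,w_1,w_2$ accordingly. Their layers differ pairwise by at most one, and thus lie in some set $\{\ell,\ell+1\}$. Each $w_t$ is the image of an end of two of the edges. We must show that these two ends coincide. They have the same layer and name, so it suffices to compare their addresses.

If both layers occur, the group that can change between them is recorded in all three vertices. The two ends over each $w_t$ therefore agree in that group.

Any other group is constant along each of the three edges. Let its values be $z,z',z''$ on the edges over $w_0w_1$, $w_1w_2$ and $w_0w_2$. The records $w_0,w_1,w_2$ give exactly the three equations of Proposition 8(2). Hence $z=z'=z''$, and the addresses agree. ∎

For a subcomplex $L\subseteq K$, let $\bar L$ be the flag complex on all of $V$ whose edges are the images of the edges of $\operatorname{sd}L$. Let $V^u$ be the set of records whose guard is satisfied by $u$. Square brackets denote induced subcomplexes.

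By Proposition 10, $f$ maps the edges and triangles of $\operatorname{sd}(L\cap K^u)$ bijectively to those of $\bar L[V^u]$. These bijections commute with inclusions and with the boundary map from triangles to edges. So they preserve the space of boundaries of $X_i\cap K^u$ supported on $Y_j$, whose dimension is also unchanged by subdivision. Writing $Z_1$ for the space of 1-cycles, Proposition 7 gives
$$\operatorname{rank}\big(H_1(\bar Y_j[V^u])\to H_1(\bar X_i[V^u])\big)=\dim Z_1(\bar Y_j)-\rho_{M(u)}(i,b)+\rho_{M(u)}(i,j).\tag{3}$$

Folding may create many new cycles. They affect only the first term of (3), which does not depend on $i$.

### 3.4 Conversion to a Rips filtration

**Proposition 11.** *Fix $p\ge1$, and let $M$ be a literal matrix of size $s$ in $(p-1)k$ variables. One can construct a metric space with*
$$N\le(k+1)\,s^{1/2+o(1)}+(p-1)(2^k+1)$$
*points whose Rips filtration encodes $M$ in degree $p$. The construction takes $(s+N^2)^{1+o(1)}$ time.*

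*Proof.* We first describe how to raise the degree by one. Let $X$ be a flag complex, and let $V_1,\dots,V_h$ be sets of its vertices. Add pairwise non-adjacent vertices $o,w_1,\dots,w_h$. Join $o$ to all vertices of $X$ and each $w_t$ to $V_t$. Let $X'$ be the resulting flag complex.

The cone $o*X$ is contractible. The simplices outside it are the sets $\{w_t\}\cup\sigma$, where $\sigma$ is a possibly empty simplex of $X[V_t]$. Thus the chain complex of the pair $(X',o*X)$ is the direct sum of the augmented chain complexes of the $X[V_t]$, shifted by one. It follows that
$$H_{q+1}(X')\cong\bigoplus_tH_q(X[V_t])\qquad(q\ge1).\tag{4}$$
This isomorphism commutes with inclusions of flag complexes on the same vertex set.

Split the variables into $p-1$ sets of size $k$. Apply the operation once for each set, to every complex $\bar Y_j$ and $\bar X_i$. For a given set, take one vertex $w_t$ for each of its $2^k$ assignments. Join $w_t$ to all records whose guard is not falsified by that assignment, and to all vertices added for earlier sets.

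By repeated use of (4), the degree-$p$ homology of the complex obtained from $\bar L$ is naturally isomorphic to $\bigoplus_uH_1(\bar L[V^u])$. Summing (3) over $u$ shows that the resulting filtration encodes $M$ in degree $p$.

This filtration consists of $T=a+b+2$ flag complexes on a common vertex set, whose size is bounded using (2). Give two vertices distance $T+t$ if they first become adjacent in the $t$-th complex, and distance $2T+1$ if they never do. All nonzero distances lie in $[T+1,2T+1]$, so the triangle inequality holds. The Rips complex at scale $T+t$ is the $t$-th complex. ∎

**Remark 12.** For $p=1$, the exponent $1/2$ is optimal. A matrix of size $s$ can have $s$ pivots, while $N$ points give at most $\binom N2$ intervals in degree $1$.

The points may also be taken in Euclidean space. Let $\Delta_v$ be row $v$ of the distance matrix $\Delta$, let $e_v$ be the corresponding unit vector, and put $x_v=Ce_v-\Delta_v\in\mathbb Z^N$. Then
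$$\|x_v-x_w\|^2=2C^2+4C\Delta_{vw}+\|\Delta_v-\Delta_w\|^2\qquad(v\ne w).$$
For $C=N(2T+1)^2$, the last term is less than $4C$. So every marked complex occurs at a known scale in the Euclidean Rips filtration.

**Corollary 13.** *Let $0<\varepsilon\le2$. Suppose that the first Betti number of the flag complex of an $N$-vertex graph can be computed in $O(N^{4-\varepsilon})$ time. Then the rank of a matrix with $s$ nonzero entries can be computed in $s^{2-\varepsilon/2+o(1)}$ time. The same follows if degree-1 Rips barcodes can be approximated within bottleneck distance less than $1/4$ in $O(N^{4-\varepsilon})$ time, for metrics with distances $1$ and $2$.*

*Proof.* Build $K$ from the matrix $M$. The boundaries of the patches not belonging to rows are independent, since each involves its own loop and loops in the next layer. By counting dimensions, they form a basis of $\ker\Phi$. The space of 2-cycles of $K$ therefore has dimension $a-\operatorname{rank}M$.

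The complex $\bar K$ is two-dimensional, because adjacent records have different dimensions. By Proposition 10, $\beta_2(\bar K)=a-\operatorname{rank}M$. Its Euler characteristic and its number of components are computable in almost linear time, so $\beta_1(\bar K)$ determines the rank.

Finally, give adjacent vertices of $\bar K$ distance $1$ and all other pairs distance $2$. The degree-1 barcode consists of $\beta_1(\bar K)$ copies of $[1,2)$. In an approximation, this is the number of intervals longer than $1/2$. ∎

### 3.5 Conversion to an up-down filtration of a surface

In this subsection and the next, $M$ has no variables.

**Proposition 14.** *In $O(s)$ time one can construct a closed orientable surface $\Sigma$ with $O(s)$ simplices, possibly disconnected, and an up-down filtration of $\Sigma$ that encodes $M$ in degree $1$.*

*Proof.* Take a unit square for each nonzero entry. Glue its right side to the left side of the next square in its row, in cyclic order. Glue its top to the bottom of the next square in its column, also in cyclic order. All gluings are translations, so the result is a closed orientable surface $\Sigma$.

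Cut each square into a $3\times3$ grid, and cut the small squares by parallel diagonals. This lifts the nine-vertex triangulation of the torus along a covering branched over at most one vertex. Every edge and triangle has an unbranched vertex, at which its lift is unique. So the subdivision is a simplicial complex.

Let $\alpha_r$ be the closed curve at height $1/3$ through the squares of row $r$. Let $S_c$ be the open annulus $1/3<x<2/3$ through the squares of column $c$. Put
$$X_i=\alpha_1\cup\dots\cup\alpha_i,\qquad Y_j=\Sigma\setminus(S_1\cup\dots\cup S_j),$$
and consider the filtration
$$\emptyset=X_0\subseteq\cdots\subseteq X_a\subseteq\Sigma=Y_0\supseteq\cdots\supseteq Y_b\supseteq\emptyset.$$

By excision, $H_1(\Sigma,Y_j)\cong\mathbb Z_2^j$, where the coordinates count crossings of the annuli. The curve $\alpha_r$ maps to the first $j$ entries of row $r$. By exactness, the image of $H_1(Y_j)$ is the kernel of $H_1(\Sigma)\to H_1(\Sigma,Y_j)$.

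Let $\phi(i)$ be the dimension of the image of $H_1(X_i)$ in $H_1(\Sigma)$. The two images then intersect in dimension $\phi(i)-\rho_M(i,j)$, as required. ∎

### 3.6 Conversion to an image

**Proposition 15.** *In $O(s^{3/2})$ time one can construct a three-dimensional image with $O(s^{3/2})$ voxels whose filtration encodes $M$ in degree $1$.*

*Proof.* We construct disjoint closed lattice curves $\alpha_r$ for the rows and $\alpha'_c$ for the columns, with linking numbers $M[r,c]$ modulo $2$.

*Hooks.* Give the nonzero entries distinct sites $(x,y)\in(8\mathbb Z)^2$ in a square of side $O(\sqrt s)$. At each site, take the boundaries of the two rectangles
$$[x-2,x+2]\times\{y\}\times[-2,1]\quad\text{and}\quad\{x\}\times[y-2,y+2]\times[-1,2].$$
They are disjoint and link once. Rectangles at different sites do not link. Remove the open bottom side of the first to obtain a *lower hook*, and the open top side of the second to obtain an *upper hook*.

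*Routing.* For each row, join its lower hooks cyclically by paths in $z\le-2$. We route these paths in the manner of Kolmogorov and Barzdin [20]. Each path must join $(x,y,-2)$ to some $(x',y',-2)$, where all four coordinates are even. All endpoints are distinct.

Greedily assign levels $t\ge2$ so that two paths with the same $y$ or the same $x'$ have different levels. Each path conflicts with $O(\sqrt s)$ others, so $O(\sqrt s)$ levels suffice. A path of level $t$ moves along straight segments through
$$(x,y,-2t),\quad(x,y+1,-2t),\quad(x'+1,y+1,-2t),$$
$$(x'+1,y+1,-2t-1),\quad(x'+1,y',-2t-1),\quad(x',y',-2t-1).$$

A lattice point on it whose first two coordinates are even lies on the vertical line through one of its own endpoints. Any other lattice point on it either has height $-2t$ and second coordinate $y+1$, or has height $-2t-1$ and first coordinate $x'+1$. Hence the paths are disjoint. This defines the curves $\alpha_r$. Join the upper hooks of each column in the same way within $z\ge2$, to obtain the curves $\alpha'_c$.

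*Linking.* As a cycle, $\alpha_r$ is the sum of its rectangles and a cycle in $z\le-2$. Likewise, $\alpha'_c$ is the sum of its rectangles and a cycle in $z\ge2$. Each of these two extra cycles is separated by a horizontal plane from all summands of the other curve. So the linking number is $M[r,c]$.

*Voxel values.* Scale the curves by $4$, and enclose them with a margin in a box of side $O(\sqrt s)$. Give the voxels on $\alpha_r$ value $r$, those on $\alpha'_c$ value $a+b+2-c$, and all others value $a+1$.

For $0\le i\le a$, the complex $X_i$ at threshold $i$ is $\alpha_1\cup\dots\cup\alpha_i$. The complex $Y_j$ at threshold $a+b+1-j$ is the box without the open $\ell_\infty$-neighborhoods of radius $1$ of $\alpha'_1,\dots,\alpha'_j$. After the scaling, these are disjoint tubular neighborhoods. By Alexander duality, linking numbers identify $H_1(Y_j)$ with $\mathbb Z_2^j$. Thus $H_1(X_i)\to H_1(Y_j)$ has rank $\rho_M(i,j)$. ∎

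### 3.7 Summary of the conversions

Combining Fact 5 and Proposition 2 with Propositions 11 (for $p=1$, $k=0$), 14 and 15 gives our first main result.

**Theorem 16.** *Let $\mathcal F$ be a simplex-wise zigzag filtration of length $m$ and bounded dimension. One can deterministically construct each of the following:*

1. *a metric space with $m^{1/2+o(1)}$ points, in $m^{1+o(1)}$ time;*
2. *an up-down filtration of a closed orientable surface with $O(m)$ simplices, in nearly linear time;*
3. *a three-dimensional image with $O(m^{3/2})$ voxels, in time nearly linear in its size.*

*The barcode of $\mathcal F$ in all degrees can be read in nearly linear time from the degree-1 barcode of any of them, using the Rips filtration in the first case.*

## 4 Lower bounds

### 4.1 Conversion of a branching program to a matrix

We build a layered graph whose paths run a program on an input $(x,y)$, although a vertex has room for only about half of that input. The vertices of a valid path store $x,\ x+y,\ x+2y,\dots$, so that an arc reveals a block of both $x$ and $y$. One small counter forces every path with the prescribed endpoints to have this form.

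**Proposition 17.** *For every $\xi>0$ there are $\eta,\theta>0$ with the following property. Let $P$ be a branching program with $\nu$ variables and size at most $2^{\eta\nu}$, and let $u$ consist of any $\nu-\nu'$ of its variables. In $O(2^{\nu'/2+\xi\nu})$ time, a randomized algorithm constructs a literal matrix $M$ in $u$ and a set $I$ of indices such that the condition*
$$\rho_M(i,i)=2^{\nu-\nu'}(i-1)\quad\text{for all }i\in I\tag{5}$$
*always holds if $P$ is unsatisfiable, and fails with probability at least $\theta$ if $P$ is satisfiable. No matrix $M(u)$ has a zero row or column.*

*Proof.* Let $P$ have $L$ steps and $W$ states. Put
$$B=\lceil6/\xi\rceil,\qquad q=2^{\lceil\nu'/(2B)\rceil},\qquad Q=\{0,\dots,q-1\}.$$
After adding unused variables, regard the variables outside $u$ as the bits of $B$ pairs $(x_j,y_j)\in Q^2$. Choose independent, uniformly random subsets $T_1,\dots,T_B$ of $Q$.

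*The graph.* A vertex consists of:

- a layer in $\{0,\dots,(L+1)B\}$;
- a state of $P$;
- a counter $c\in\{0,\dots,BLq^2\}$;
- registers $r_1,\dots,r_B\in\{0,\dots,(L+1)q\}$.

The moves between consecutive layers form $L+1$ rounds of $B$ moves each. In move $j$ of round $t$, an arc chooses a number $\delta\in Q$ and acts as follows.

- If $t\le L$, it requires $r_j-(t-1)\delta\in Q$. If step $t$ of $P$ reads a bit of the $j$-th pair, it updates the state using $(r_j-(t-1)\delta,\ \delta)$ as that pair. It then adds $\delta$ to $r_j$ and $\delta^2$ to $c$.
- If $t=L+1$, it requires $\delta\in T_j$. It subtracts $L\delta$ from $r_j$ and $L\delta^2$ from $c$.

If step $t$ reads a variable in $u$, the state is updated in the first move of round $t$. For each $\delta$ there are then two arcs, labeled by the two literals of that variable. If their heads coincide, we merge them into one arc labeled $1$. All other arcs are labeled $1$. Arcs that would leave the stated ranges are omitted. An assignment $u$ retains the arcs whose labels evaluate to $1$.

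For $x\in Q^B$, let $v_x$ be the vertex in the first layer with the start state, counter $0$ and registers $x$. Let $w_x$ be the vertex in the last layer with the accepting state, counter $0$ and registers $x$.

*The paths.* Fix $u$ and consider a path from $v_x$ to $w_x$. Let $\delta_{t,j}$ be its choices, and put $y_j=\delta_{L+1,j}$. The registers return to their initial values, so $\sum_{t\le L}\delta_{t,j}=Ly_j$ for every $j$. The counter returns to zero, so
$$0=\sum_j\Big(\sum_{t\le L}\delta_{t,j}^2-Ly_j^2\Big)=\sum_j\sum_{t\le L}(\delta_{t,j}-y_j)^2.$$
Thus $\delta_{t,j}=y_j$ for all $t$, and every round reads the same pairs $(x_j,y_j)$. The path therefore follows an accepting computation of $P$ on $(x,y,u)$.

Conversely, each $y\in T_1\times\dots\times T_B$ for which $P$ accepts $(x,y,u)$ gives exactly one such path, and this path stays within the ranges. The parity of the number of paths is therefore
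$$\pi(x,u)=\sum_{y:\ P\text{ accepts }(x,y,u)}\ \prod_{j=1}^B\mathbf 1[y_j\in T_j]\pmod2.$$

If $P$ is unsatisfiable, all these parities vanish. Otherwise, for some $(x,u)$, this is a nonzero multilinear polynomial of degree $B$ in independent random bits. Such a polynomial equals $1$ with probability at least $\theta=2^{-B}$.

*The matrix.* Let $A$ be the adjacency matrix with the arc labels as entries, and let $M=\mathrm{Id}+A$. Enumerate $Q^B$ as $1,2,\dots$. In both the row order and the column order, put all vertices other than the $v_x$ and $w_x$ first. Continue the rows with $v_1,w_1,v_2,w_2,\dots$ and the columns with $w_1,v_1,w_2,v_2,\dots$. Row $v_x$ and column $w_x$ then have the same index $i_x$. Let $I$ be the set of these indices.

The rows and the columns before index $i_x$ correspond to the same vertex set $U$. Fix $u$. Since the graph is acyclic, $M[U,U]$ is invertible, with inverse $\sum_{h\ge0}A[U,U]^h$. Its Schur complement in the leading $i_x\times i_x$ submatrix is
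$$A[v_x,w_x]+\sum_{h\ge0}A[v_x,U]\,A[U,U]^h\,A[U,w_x].$$
The set $U$ contains all vertices outside the first and last layers, so this expression equals $\pi(x,u)$. Hence
$$\rho_{M(u)}(i_x,i_x)=i_x-1+\pi(x,u),$$
where $\pi(x,u)$ is read as the integer $0$ or $1$. Summing over $u$ proves the claims about (5). The identity summand gives each row and column a constant entry $1$.

*The size.* For fixed $B$, there are $O((LW)^{B+2}q^{B+2})$ vertices, each with at most $2q$ outgoing arcs. Take $\eta=\xi/(4B+8)$. Then the size of $M$ is $O(2^{\nu'/2+\xi\nu/2})$. Listing its entries costs an additional factor polynomial in $\nu$. ∎

### 4.2 Consequences for persistence

**Theorem 18.** *Assume Hypothesis 3. For every $\varepsilon>0$, none of the following barcodes can be computed in the stated time, even by a randomized algorithm:*

1. *the degree-1 barcode of a non-zigzag filtration of a 2-complex with $m$ simplices, in $O(m^{2-\varepsilon})$ time;*
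2. *the degree-1 barcode of an up-down filtration of a closed orientable surface with $m$ simplices, in $O(m^{2-\varepsilon})$ time;*
3. *for any fixed $\gamma\ge1$, the degree-1 barcode of a simplex-wise zigzag filtration of length at most $n^\gamma$ consisting of 2-complexes with at most $n$ simplices, in $O(n^{\gamma+1-\varepsilon})$ time;*
4. *for any fixed $p\ge1$, the degree-$p$ Rips barcode of $N$ points, in $O(N^{p+3-\varepsilon})$ time, even for integer points in Euclidean $\mathbb R^N$;*
5. *the degree-1 barcode of a three-dimensional image with $m$ voxels, in $O(m^{4/3-\varepsilon})$ time.*

*Proof.* Suppose that one of these algorithms exists. We may assume $\varepsilon\le1/10$, so that its time bound also covers the conversions.

Apply Proposition 17 with a small $\xi$, and encode the resulting matrix in a filtration. Compute the barcode and read off the pivots by Proposition 2. Sorting the pivots $(i,j)$ by $\max(i,j)$ gives all values $\rho_M(i,i)$, so we can test (5). Majority voting makes the error in this test an arbitrarily small constant. A constant number of independent trials then decides satisfiability with bounded error. It remains to bound the running time.

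*Items 1, 2 and 5.* Take $\nu'=\nu$. Then $M$ has no variables and has size $s=O(2^{(1/2+\xi)\nu})$. Propositions 7, 14 and 15 give inputs of size $O(s\log s)$, $O(s)$ and $O(s^{3/2})$, respectively. In each case the time is at most
$$s^{2-\varepsilon+o(1)}\le2^{(1-\varepsilon/2+2\xi+o(1))\nu}.$$

*Item 3.* Take $\nu'=\lceil2\nu/(\gamma+1)\rceil$. Apply Proposition 14 to every $M(u)$, refine the filtrations to simplex-wise ones, and concatenate them. Each starts and ends with the empty complex, so the barcode of the concatenation gives all their barcodes.

Choose $n=\Theta(2^{\nu'/2+\xi\nu})$ with $n\ge2^{\nu'/2}$ that bounds the length of each piece. The total length is at most $2^{\nu-\nu'}n\le n^\gamma$. The time is at most
$$2^{(1-\varepsilon/(\gamma+1)+(\gamma+1)\xi+o(1))\nu}.$$

*Item 4.* Take $k=\lfloor\nu/(p+3)\rfloor$ and $\nu'=\nu-(p-1)k=4k+O(1)$. Then $M$ has $(p-1)k$ variables and size $O(2^{2k+\xi\nu})$. For large $\nu$, Proposition 11 and Remark 12 give $N\le2^{k+\xi\nu}$ points. The time is at most
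$$2^{(1-\varepsilon/(p+3)+(p+3)\xi+o(1))\nu}.$$

In every case, a sufficiently small $\xi$ gives time $O(2^{(1-\eta')\nu})$ for some $\eta'>0$. This applies to all programs of size at most $2^{\eta\nu}$, with $\eta$ from Proposition 17. The constant $\min(\eta,\eta')$ contradicts Hypothesis 3. ∎

## 5 Conclusions

We have converted arbitrary zigzag filtrations to Rips filtrations on about $\sqrt m$ points, to up-down filtrations of surfaces, and to three-dimensional images. Under Hypothesis 3, none of these classes admits an algorithm nearly linear in the size of the complex, and persistence in general needs essentially quadratic time. The conversions hold regardless of the hypothesis. The lower bounds are conditional and concern worst-case inputs. The following questions remain open:

- Can barcodes be computed in $m^{2+o(1)}$ time? This would match the first two bounds of Theorem 18.
- Our lower bounds use many leading minors at once. Does Hypothesis 3 also imply a quadratic bound for a single Betti number?
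- Our point clouds have high dimension, and our surfaces have high genus. How does the complexity depend on these two parameters?
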